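\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}

\newcommand\Q{\mathbb{Q}}
\newcommand\cP{\mathcal{P}}
\newcommand\sO{\mathscr{O}}
\newcommand\sT{\mathscr{T}}
\newcommand\fX{\mathfrak{X}}
\newcommand\bd{\mathbf{d}}
\newcommand\uZ{\underline{\mathrm{Z}}}
\newcommand\HH{\mathrm{H}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Conn{\mathrm{Conn}}
\newcommand\pr{\mathrm{pr}}
\newcommand\nd{\mathrm{nd}}
\newcommand\tw{\mathrm{tw}}
\newcommand\SN{\mathrm{SN}}
\newcommand\hten{\mathbin{\hat{\otimes}}}
\newcommand\brh{\llbracket\hbar\rrbracket}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

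\begin{document}

\title[Quantising $(-2)$-shifted symplectic structures]{A short proof of deformation quantisation for $(-2)$-shifted symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pridham showed that $E_{-1}$ quantisations of $(-2)$-shifted symplectic structures are classified by their first-order parts together with power series in de Rham cohomology, and that the first-order problem singles out a unique flat right connection. We give a short proof of these results. It linearises the problem by letting differential forms act, by contraction, on the exponential of a quantisation.
\end{abstract}

\maketitle

\section*{Introduction}

An $n$-shifted symplectic structure in the sense of \cite{PTVV} is equivalent to a non-degenerate $n$-shifted Poisson structure \cite{poisson,CPTVV}, so one can ask to quantise it. For $n=-2$, this problem was posed and solved by Pridham in \cite{DQ}. A flat right connection on the structure sheaf gives a differential $D$ on polyvectors, and a quantisation of a Poisson structure $\pi$ is a series $S$ with leading part $\pi$ which satisfies the quantum master equation $D(e^S)=0$.

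The main results of \cite{DQ} are its Propositions 1.37 and 1.45, with their extensions to stacks in its \S 2. The first says that a non-degenerate quantisation is equivalent to a first-order quantisation together with a cocycle in $\hbar^2\DR\brh$. The second says that, provided flat right connections exist, a non-degenerate $\pi$ admits a contractible space of pairs consisting of a connection and a first-order quantisation. We reprove these results as Propositions \ref{mainprop}, \ref{connprop} and \ref{stackprop}, under the same hypotheses and for the same comparison map.

The original argument follows \cite{DQvanish}. It uses filtered rings of differential operators to build a compatibility map on an associative resolution of the de Rham algebra. It then differentiates that map with respect to $S$, calculates the derivative on graded pieces, and climbs an obstruction tower of compatible pairs. The recent axiomatic account of this method in \cite[\S 1]{DQexact} turns on the same calculation.

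We need none of these steps. Instead we fix $\pi$ and study a module $N$ of series $ue^{\pi}$, on which forms act by contraction. Quantisations of $\pi$ are cocycles $\psi$ in $N$, and non-degeneracy says that any one of them generates $N$ freely up to quasi-isomorphism. This has two consequences. First, we can always solve $(D+\alpha)\psi=0$ for some closed form $\alpha$ depending on $\hbar$. Differentiating this equation in $\hbar$ shows that the non-constant part of $\alpha$ is exact, so can be removed; that gives existence. Secondly, the other quantisations are the elements $e^{\eta}\cdot\psi$ for closed forms $\eta$, and $e^{\eta}$ translates the associated power series by $\hbar^2\partial\eta/\partial\hbar$; that gives the classification.

The definitions, including the compatibility equation, are Pridham's, and that equation has a precursor in \cite{KV}. The relation between right connections and Batalin--Vilkovisky operators is due to \cite{Kos,Hue,Vit}. Passing from $S$ to $e^S$ is standard (see \cite{BL} and \cite[\S 1.2.2]{DQ}), and the module $N$ is an algebraic form of the WKB ansatz. The use of $\partial/\partial\hbar$ to remove obstructions goes back to De Wilde and Lecomte \cite{DWL}. It is developed for exact shifted symplectic structures in \cite{DQexact}, and formal oscillatory integrals are differentiated in a similar way in \cite[\S 4]{Kar}.

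Section \ref{affinesn} treats derived affine schemes. All the comparison maps are natural, so in Section \ref{globalsn} we pass to stacks by taking homotopy limits. We do not revisit the remark on degenerate structures in \cite[Remark 1.38]{DQ}, or the applications to virtual classes in \cite[\S 3]{DQ}.

\subsection*{Notation}

Complexes are cochain complexes over $\Q$, commutators are graded, and $\pm$ denotes a Koszul sign. We put $\hbar^{\infty}=0$ and $\sigma:=\hbar^2\partial/\partial\hbar$.

Let $\Lambda_n$ be the CDGA of polynomial forms on the $n$-simplex. Our complexes $V$ will be products of pieces indexed by a weight and a power of $\hbar$, and $V\hten\Lambda_n$ is formed factor by factor. When a space is defined by equations, its $n$-simplices are the solutions with coefficients in $\Lambda_n$ in this sense. The differential of $\Lambda_n$ is then added to the internal differential $\delta$, and all our algebraic identities remain valid.

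In particular, $\uZ^i(V)=\underline{\mathrm{MC}}(V[i-1])$ denotes the space of $i$-cocycles, which has $\pi_j\uZ^i(V)=\HH^{i-j}(V)$. If $V$ is acyclic, then the space of primitives of any cocycle is contractible, being a translate of some $\uZ^i(V)$.

\tableofcontents

\section{Quantisations on derived affine schemes}\label{affinesn}

Fix a morphism $R\to A$ of CDGAs over $\Q$ for which $\Omega^1_{A/R}$ is a cofibrant $A$-module. This covers cofibrant $R$-algebras and affine dg manifolds.

\subsection{Polyvectors and right connections}

\begin{definition}
Put $\Omega_p:=\Omega^p_{A/R}[-p]$ and $P_p:=\HHom_A(\Omega_p,A)$, and call $p$ the weight. Write $\Omega:=\prod_p\Omega_p$ for the de Rham algebra $\DR(A/R)$, with differential $\bd=d+\delta$ and filtration $F^i\Omega=\prod_{p\ge i}\Omega_p$. Write $P:=\bigoplus_pP_p$ for the graded-commutative algebra of polyvectors, with filtration $F_iP=\bigoplus_{p\le i}P_p$.
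\end{definition}

Contraction gives an action $(\theta,u)\mapsto\theta\cdot u$ of the graded algebra $\Omega$ on $P$. For $f\in A$, the form $df$ acts as the derivation $[f,-]_{\SN}$, where $[-,-]_{\SN}$ is the Schouten--Nijenhuis bracket. Thus $\Omega_q$ acts by differential operators of order $\le q$ which lower weight by $q$. A polyvector of positive weight which is killed by every $df$ is zero.

\begin{definition}\label{conndef}
A right connection is an operator $D$ of degree $1$ on $P$ such that
\[
D(1)=0,\qquad [D,\theta]=\bd\theta\quad\text{for all }\theta\in\Omega.
\]
It is flat if $D^2=0$.
\end{definition}

\begin{remark}
This restates \cite[Definitions 1.6 and 1.8]{DQ}. For the projection $\pr_0\colon P\to P_0=A$, the operator $D$ and the map $\nabla:=\pr_0\circ(D-\delta)$ determine each other through
\[
(-1)^{\deg\theta}\pr_0(\theta\cdot(D-\delta)u)=\nabla(\theta\cdot u)-\pr_0(d\theta\cdot u).
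\]
This is the formula for the right de Rham differential $D^{\nabla}$. Its right-hand side is $A$-linear in $\theta$ exactly when $\nabla$ obeys the Leibniz rule on $P_1$ and is $A$-linear in other weights. Flatness of $\nabla$ is equivalent to $D^2=0$, as in \cite[Corollary 50]{Vit}.
\end{remark}

For an operator $\phi$ on $P$, consider Koszul's graded-symmetric brackets
\[
\{u_1,\dots,u_n\}_{\phi}:=[\dots[\phi,u_1],\dots,u_n](1).
\]

\begin{lemma}\label{bracketlemma}
Take $u_i\in P_{p_i}$ and put $p=\sum_i p_i$. For $\theta\in\Omega$ and a right connection $D$,
\[
\{u_1,\dots,u_n\}_{\theta}\in F_{p-n}P,\qquad \{u_1,\dots,u_n\}_D\in F_{p+1-n}P.
\]
Modulo $F_{p-n}P$, the second bracket is $\delta u_1$ for $n=1$, is $[u_1,u_2]_{\SN}$ for $n=2$, and is zero otherwise.
\end{lemma}
\begin{proof}
For $\theta\in\Omega_q$, the first bracket has weight $p-q$ and vanishes unless $n\le q$.

Since $\delta$ is a derivation, it remains to treat $D':=D-\delta$, which satisfies $[D',f]=df$ and $[D',df]=0$ for $f\in A$. Let $b_n$ be the $n$th bracket of $D'$, with $[-,-]_{\SN}$ subtracted when $n=2$. The first relation shows that $b_n$ vanishes if one of its arguments lies in $A$. The second, with the Jacobi identity when $n=2$, gives
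\[
df\cdot b_n(u_1,\dots,u_n)=\sum_i\pm b_n(u_1,\dots,df\cdot u_i,\dots,u_n).
\]
We show that $b_n(u_1,\dots,u_n)\in F_{p-n}P$ by induction on $p$. If $p<n$, then some $u_i$ lies in $A$, so the element is zero. If $p\ge n$, then by induction every $df$ sends it into $F_{p-n-1}P$, so its components of weight greater than $p-n$ vanish.
\end{proof}

\subsection{Quantisations as cocycles}

\subsubsection{The spaces of quantisations}

\begin{definition}
Define subspaces of $P\brh$ by
\[
T:=\prod_{j\ge0}\hbar^jF_jP,\qquad \bar T:=\prod_{p\ge0}\hbar^pP_p,\qquad L:=\prod_{j\ge2}\hbar^{j-1}F_jP,
\]
and put $F^i\bar T:=\prod_{p\ge i}\hbar^pP_p$.
\end{definition}

Then $T=\bar T\brh$ is a subalgebra, and we identify $T/\hbar T$ with $\bar T$. The elements of $T$ without constant term form the ideal $F^1\bar T\oplus\hbar T$, and
\[
L=\hbar^{-1}F^2\bar T\oplus F^1\bar T\oplus\hbar T.
\]
Note also that $\sigma(\hbar^mT)\subset\hbar^{m+1}T$ for all integers $m$.

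Take $S\in L$ of degree $0$. Since $S\in\hbar P\brh$, we can form $e^S$ and the twisted brackets
\begin{align*}
\{u_1,\dots,u_m\}^S_{\phi}&:=e^{-S}[\dots[\phi,u_1],\dots,u_m](e^S)\\
&\phantom{:}=\sum_{n\ge0}\frac1{n!}\{u_1,\dots,u_m,\underbrace{S,\dots,S}_n\}_{\phi}.
\end{align*}
Since $S\in\hbar^{-1}T$, Lemma \ref{bracketlemma} shows that for $u_i\in T$,
\begin{equation}\label{estimate}
\{u_1,\dots,u_m\}^S_{\theta}\in\hbar^mT,\qquad \{u_1,\dots,u_m\}^S_D\in\hbar^{m-1}T.
\end{equation}
By multilinearity, changing $S$ by an element of $\hbar^{k-1}T$ changes these brackets by elements of $\hbar^{m+k}T$ and $\hbar^{m+k-1}T$ respectively. Three cases have their own notation:
\[
\mu(\theta,S):=e^{-S}(\theta\cdot e^S),\qquad r(S):=e^{-S}D(e^S),\qquad D_Su:=e^{-S}[D,u](e^S).
\]

\begin{definition}
For $D$ flat and $1\le k\le\infty$, let $Q_k$ be the space of degree $0$ elements $S\in L/(L\cap\hbar^{k-1}T)$ such that $r(S)\in\hbar^{k-1}T$.
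\end{definition}

This is the space $Q\cP(A,\nabla,-2)/G^k$ of \cite[Definition 1.16]{DQ}. Thus $Q_{\infty}$ is the space of quantisations and $Q_2$ the space of first-order quantisations. By Lemma \ref{bracketlemma}, $Q_1$ is the space $\cP$ of Poisson structures, meaning series $\pi=\sum_{j\ge2}\hbar^{j-1}\pi_j$ with $\pi_j\in P_j$ and $\delta\pi+\frac12[\pi,\pi]_{\SN}=0$.

We call $\pi$ non-degenerate if $\Omega^1_{A/R}$ is perfect and the map $\pi_2^{\sharp}\colon\Omega_1\to P_1$ given by $\theta\mapsto\theta\cdot\pi_2$ is a quasi-isomorphism. For a space over $\cP$, a superscript $\nd$ denotes the union of the components lying over such $\pi$.

\subsubsection{The module associated to a Poisson structure}

\begin{definition}
For a Poisson structure $\pi$, put $N:=Te^{\pi}\subset P\brh$. Let $\delta_{\pi}$ be the differential $\delta+[\pi,-]_{\SN}$ on $\bar T$, and let $\mu_{\pi}\colon\Omega\to\bar T$ be the reduction of $\mu(-,\pi)$ modulo $\hbar T$.
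\end{definition}

The module $N$ is $\hbar$-adically complete and has no $\hbar$-torsion. It equals $Te^S$ for any $S\in L$ lifting $\pi$, because $e^{S-\pi}$ is a unit of $T$.

\begin{lemma}\label{modulelemma}
Let $D$ be a right connection, not necessarily flat.
\begin{enumerate}
\item The module $N$ is stable under $\Omega\brh$, $D$ and $\sigma$.
\item For $\theta\in\Omega$ and $u\in T$, the operators $\theta$ and $[D,u]$ act on $N/\hbar N$ as multiplication by $\mu_{\pi}(\theta)$ and $\delta_{\pi}u$ respectively.
\item The map $\mu_{\pi}\colon(\Omega,\bd)\to(\bar T,\delta_{\pi})$ is a morphism of filtered CDGAs. If $\pi$ is non-degenerate, then $F^i\Omega\to F^i\bar T$ is a quasi-isomorphism for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u,v\in T$ we have
\begin{align*}
\theta\cdot(ve^{\pi})&=(\mu(\theta,\pi)v+\{v\}^{\pi}_{\theta})e^{\pi},&
D(ve^{\pi})&=(r(\pi)v+D_{\pi}v)e^{\pi},\\
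[D,u](ve^{\pi})&=((D_{\pi}u)v+\{u,v\}^{\pi}_D)e^{\pi},&
\sigma(ve^{\pi})&=((\sigma\pi)v+\sigma v)e^{\pi}.
\end{align*}
Here $r(\pi)\in T$ because $\pi$ is Poisson, and $D_{\pi}u\equiv\delta_{\pi}u$ modulo $\hbar T$ by Lemma \ref{bracketlemma}. Parts (1) and (2) now follow from the estimates \eqref{estimate}.

Since $N/\hbar N$ is free of rank one over $\bar T$, part (2) shows that $\mu_{\pi}$ is multiplicative, and it turns $[D,\theta]=\bd\theta$ into $\delta_{\pi}\mu_{\pi}(\theta)=\mu_{\pi}(\bd\theta)$. For $\theta\in\Omega_q$, only the bracket with $q$ copies of $\pi$ contributes to $\mu_{\pi}(\theta)$, and it lies in $F^q\bar T$.

On the $q$th graded piece, $\mu_{\pi}$ is the composite of $\Sym^q_A(\pi_2^{\sharp})$ with the product map $\Sym^q_AP_1\to P_q$. A perfect cofibrant module is a summand of a finite semi-free module up to chain homotopy. For $\pi$ non-degenerate, both maps are therefore chain homotopy equivalences. The filtrations are complete, so (3) follows.
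\end{proof}

\subsubsection{Linear equations in families}

The next lemma is a linear form of a standard argument for Maurer--Cartan spaces \cite{Hin}. It will allow us to work over one vertex at a time.

\begin{lemma}\label{kanlemma}
Let $X$ be a simplicial set and $V=\prod_{j\ge0}V_j$ a product of complexes. Suppose that each $x\in X_n$ determines a differential $\partial_x$ on $V\hten\Lambda_n$ and a $\partial_x$-cocycle $c_x$ of fixed degree, compatibly with the simplicial operators. Assume that $\partial_x$ differs from the tensor product differential by an operator which strictly raises the index $j$. Then the projection
\[
\{(x,v)~:~\partial_xv=c_x\}\to X
\]
is a Kan fibration.
\end{lemma}
\begin{proof}
Restriction of polynomial forms from a simplex to a horn is surjective, with acyclic kernel $J$ \cite{BG}. Given $x\in X_n$ and a solution on a horn, extend it to any $v\in V\hten\Lambda_n$. Then $\partial_xv-c_x$ is a cocycle in $V\hten J$. This complex is acyclic, since it is complete with graded pieces $V_j\otimes J$. Subtracting a primitive in $V\hten J$ from $v$ gives the required solution.
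\end{proof}

In every application, $V$ will be a subquotient of $T$, and the $V_j$ will be its factors $(\hbar^iP_p,\delta)$, ordered by increasing $i$ and then by decreasing $p$. The hypothesis on $\partial_x$ will hold because $D-\delta$ lowers weight and $L\subset\hbar P\brh$.

From here until \S\ref{connsn}, we fix a flat right connection $D$.

\begin{lemma}\label{cocyclelemma}
Let $2\le k\le\infty$.
\begin{enumerate}
\item The map $S\mapsto e^S$ identifies the fibre of $Q_k\to\cP$ over $\pi$ with the space of $0$-cocycles in $N/\hbar^{k-1}N$ with constant term $1$.
\item The map $Q_k\to Q_2$ is a Kan fibration.
\item If $S$ represents a vertex of $Q_2^{\nd}$, then $\theta\mapsto\theta\cdot e^S$ is a quasi-isomorphism $\Omega\to N/\hbar N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponential is a bijection from degree $0$ elements of $T$ with constant term $0$ to those with constant term $1$. It and its inverse respect congruence modulo $\hbar^{k-1}T$. Applying this to $S-\pi$ gives (1).

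A simplex $x$ of $Q_2$ has a unique representative $S_x\in\hbar^{-1}F^2\bar T\oplus F^1\bar T$. By (1), its lifts are the elements $(1+v)e^{S_x}$ with $v\in\hbar T/\hbar^{k-1}T$ and $e^{-S_x}D(ve^{S_x})=-r(S_x)$. Lemma \ref{kanlemma} then gives (2).

In (3) we have $D(e^S)\in\hbar N$. By Lemma \ref{modulelemma}, $u\mapsto ue^S$ is then an isomorphism $(\bar T,\delta_{\pi})\to(N/\hbar N,D)$, under which our map becomes the quasi-isomorphism $\mu_{\pi}$.
\end{proof}

\subsection{Compatible de Rham power series}

\begin{lemma}\label{mulemma}
For $S\in Q_k$, the operator $D_S$ is a differential on $T/\hbar^kT$, the element $\sigma S$ is a cocycle, and
\[
\mu(-,S)\colon\Omega\brh/\hbar^k\to(T/\hbar^kT,D_S)
\]
is a chain map. Modulo $\hbar$, this map is $\mu_{\pi}\colon\Omega\to(\bar T,\delta_{\pi})$.
\end{lemma}
\begin{proof}
Nothing depends on the representative of $S$, by the observation following \eqref{estimate}. Choose one, and put $r:=r(S)\in\hbar^{k-1}T$. Under $u\mapsto ue^S$, the operator $D_S$ becomes $D-r$ on $N/\hbar^kN$.

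On this quotient, Lemma \ref{modulelemma}(2) shows that $r$ commutes with forms and that $[D,r]$ is $T$-linear. As $r$ is odd, $[D,r](e^S)=D^2(e^S)+r^2e^S=0$, so $[D,r]=0$. Hence $D-r$ makes $N/\hbar^kN$ a dg $\Omega\brh$-module in which $e^S$ is closed, and $\mu(-,S)$ is a chain map. Finally, $D_S(\sigma S)=\sigma r\in\hbar^kT$, and the last statement is Lemma \ref{modulelemma}(2).
\end{proof}

\begin{definition}
Put $\Omega^{\tw}:=F^2\Omega\oplus\hbar\Omega\brh$ and $T^{\tw}:=F^2\bar T\oplus\hbar T$. Let $C_k$ be the space of triples $(S,\omega,h)$, where $S\in Q_k$, where $\omega=\sum_i\hbar^i\omega_i$ is a $0$-cocycle in $\Omega^{\tw}/\hbar^k\Omega\brh$, and where $h\in T^{\tw}/\hbar^kT$ has degree $-1$ and satisfies
\[
\sigma S-\mu(\omega,S)=D_Sh.
\]
\end{definition}

\begin{remark}\label{cfrmk}
The space $C_k$ is a model for the space $Q\mathrm{Comp}(A,\nabla,-2)/G^k$ of compatible pairs in \cite[Definition 1.32]{DQ}. There are two differences of presentation.

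First, $\mu$ is defined there on the standard associative resolution $\DR'\to\Omega$, which is topologically generated by $A$ and the elements $1\otimes f-f\otimes1$ lifting $df$. It sends such an element to the operator $[e^{-S}De^S-\delta,f]$, extends multiplicatively, and evaluates at $1$. That operator is $e^{-S}\circ df\circ e^S$, so the result is the composite of our $\mu(-,S)$ with the filtered quasi-isomorphism $\DR'\to\Omega$.

Secondly, compatible pairs are defined there as the homotopy vanishing locus of $\mu-\sigma$ in the bundle with fibres $\uZ^0(T^{\tw}/\hbar^kT,D_S)$. The space of all pairs $(S,h)$ is equivalent to $Q_k$, because polynomial forms extend from $\partial\Delta^n$ to $\Delta^n$. Its map $(S,h)\mapsto(S,D_Sh)$ to the bundle is a Kan fibration by Lemma \ref{kanlemma}. It is thus a fibrant replacement of the zero section, and $C_k$ is its pullback.
\end{remark}

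\begin{lemma}\label{complemma}
The projection $C_k^{\nd}\to Q_k^{\nd}$ is a trivial Kan fibration.
\end{lemma}
\begin{proof}
The map $C_k\to Q_k\times\uZ^0(\Omega^{\tw}/\hbar^k\Omega\brh)$ is a Kan fibration by Lemma \ref{kanlemma}, hence so is $C_k\to Q_k$. The fibre over a vertex $S$ is the space of primitives of $(0,\sigma S)$ in the cone of
\[
\mu(-,S)\colon\Omega^{\tw}/\hbar^k\Omega\brh\to T^{\tw}/\hbar^kT.
\]
Filtering by powers of $\hbar$, the graded pieces of this map are $\mu_{\pi}\colon F^2\Omega\to F^2\bar T$ and copies of $\mu_{\pi}\colon\Omega\to\bar T$. The cone is therefore acyclic, and the fibre contractible.
\end{proof}

\subsection{Comparing quantisations and power series}

\subsubsection{Existence}

\begin{proposition}\label{existprop}
Every vertex of $Q_2^{\nd}$ lifts to $Q_{\infty}$.
\end{proposition}
\begin{proof}
By Lemma \ref{cocyclelemma}(1), we are given $\psi\in N$ with constant term $1$ and $D\psi\in\hbar N$. We must make it closed without changing it modulo $\hbar N$.

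We first solve the weaker equation
\begin{equation}\label{twisted}
(D+\alpha)\psi=0,\qquad\text{for some $1$-cocycle }\alpha=\sum_{i\ge1}\hbar^i\alpha_i\in\hbar\Omega\brh.
\end{equation}
Note that $(D+\alpha)^2=0$ for every such $\alpha$. Starting from $\alpha=0$, suppose that $(D+\alpha)\psi=\hbar^m\rho$ with $m\ge1$ and $\rho\in N$. Then $\rho$ is a cocycle in $N/\hbar N$. Lemma \ref{cocyclelemma}(3) gives a closed form $\beta$ and an element $\chi\in N$ with $\rho\equiv\beta\cdot\psi+D\chi$ modulo $\hbar N$. Replacing $(\alpha,\psi)$ with $(\alpha-\hbar^m\beta,\psi-\hbar^m\chi)$ moves the error into $\hbar^{m+1}N$. In the limit we obtain \eqref{twisted}.

Now $\theta\mapsto\theta\cdot\psi$ is a chain map $\Omega\brh\to(N,D+\alpha)$. It is a quasi-isomorphism, because it is so modulo $\hbar$. Applying $\sigma$ to \eqref{twisted} gives
\[
(\sigma\alpha)\cdot\psi=-(D+\alpha)(\sigma\psi),
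\]
and $\sigma\psi$ lies in $N$. Hence $\sigma\alpha=\sum_i i\hbar^{i+1}\alpha_i$ is exact in $\Omega\brh$, so each $\alpha_i$ is exact. Write $\alpha=\bd\eta$ with $\eta\in\hbar\Omega\brh$. Then $e^{\eta}\cdot\psi\equiv\psi$ modulo $\hbar N$, and
\[
D(e^{\eta}\cdot\psi)=e^{\eta}\cdot(D+\alpha)\psi=0.\qedhere
\]
\end{proof}

\subsubsection{The parametrisation}

\begin{proposition}\label{mainprop}
For $2\le k\le\infty$, both of the maps
\[
Q_k^{\nd}\longleftarrow C_k^{\nd}\longrightarrow Q_2^{\nd}\times\prod_{2\le i<k}\uZ^0(\hbar^i\DR(A/R))
\]
are weak equivalences. Here the right-hand map sends $(S,\omega,h)$ to the first-order part of $S$ and the terms $\hbar^i\omega_i$.
\end{proposition}
\begin{proof}
The left-hand map is covered by Lemma \ref{complemma}. By Lemmas \ref{complemma} and \ref{cocyclelemma}(2), the right-hand map is a map of Kan fibrations over $Q_2^{\nd}$. It suffices to consider the fibres over a vertex $x$.

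By Proposition \ref{existprop} and Lemma \ref{complemma}, we can lift $x$ to a vertex $(S,\omega,h)$ of $C_{\infty}$. In terms of $\psi:=e^S$ and $\chi:=he^S$, the equations defining $C_{\infty}$ are
\[
D\psi=0,\qquad\bd\omega=0,\qquad\sigma\psi=\omega\cdot\psi+D\chi.
\]
For any $0$-cocycle $\eta\in\hbar\Omega\brh$, the triple $(e^{\eta}\cdot\psi,\ \omega+\sigma\eta,\ e^{\eta}\cdot\chi)$ satisfies the same equations, with $\psi$ and $\chi$ unchanged modulo $\hbar N$. Projecting to $C_k$, we obtain a map
\[
o\colon\prod_{1\le i<k-1}\uZ^0(\hbar^i\Omega)\to(C_k)_x.
\]

By Lemma \ref{cocyclelemma}(1), we have $(Q_k)_x=\psi+\uZ^0(\hbar N/\hbar^{k-1}N)$. The composite of $o$ with the equivalence $(C_k)_x\to(Q_k)_x$ is $\eta\mapsto\psi+(e^{\eta}-1)\cdot\psi$. Here $\eta\mapsto e^{\eta}-1$ is an isomorphism onto $\uZ^0(\hbar\Omega\brh/\hbar^{k-1}\Omega\brh)$, and
\[
(-)\cdot\psi\colon\hbar\Omega\brh/\hbar^{k-1}\Omega\brh\to\hbar N/\hbar^{k-1}N
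\]
is a quasi-isomorphism by Lemma \ref{cocyclelemma}(3). Thus $o$ is a weak equivalence.

The composite of $o$ with $(C_k)_x\to\prod_{2\le i<k}\uZ^0(\hbar^i\Omega)$ sends $\sum_i\hbar^i\eta_i$ to $\sum_i\hbar^{i+1}(\omega_{i+1}+i\eta_i)$. This is an isomorphism, which completes the proof.
\end{proof}

\begin{remark}\label{gsprmk}
On $C_k^{\nd}$, the leading term of the compatibility equation says that $\Sym^2(\pi_2^{\sharp})$ carries the $2$-form underlying $\omega_0$ to the class of $\pi_2$. Hence $\omega_0$ is symplectic. The space $G\mathrm{Sp}/G^k$ of cocycles $\omega$ with $\omega_0$ symplectic is the product of $G\mathrm{Sp}/G^2$ with $\prod_{2\le i<k}\uZ^0(\hbar^i\Omega)$. By Remark \ref{cfrmk}, the zigzag in Proposition \ref{mainprop} is therefore the map
\[
Q_k^{\nd}\to Q_2^{\nd}\times^h_{G\mathrm{Sp}/G^2}G\mathrm{Sp}/G^k
\]
of \cite[Proposition 1.37]{DQ}.
\end{remark}

\subsubsection{Varying the connection}\label{connsn}

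Allowing curvature in the next lemma costs nothing, and will produce flat connections for us.

\begin{lemma}\label{firstlemma}
Let $\pi$ be non-degenerate, and let $D$ be a right connection such that $D^2$ is the action of a closed form $\kappa\in F^1\Omega$. Then the space of pairs $(\alpha,s)\in F^1\Omega\times F^1\bar T$, of degrees $1$ and $0$, satisfying
\[
\kappa+\bd\alpha=0,\qquad(D+\alpha)e^{\pi+s}\in\hbar N
\]
is contractible.
\end{lemma}
\begin{proof}
Let $c$ be the image of $r(\pi)$ in $\bar T$. It lies in $F^1\bar T$ because $D(1)=0$. Lemma \ref{modulelemma}(2) gives the following identities in $N/\hbar N$:
\begin{align*}
(\delta_{\pi}c)e^{\pi}&=[D,c](e^{\pi})=D^2(e^{\pi})=\mu_{\pi}(\kappa)e^{\pi},\\
(D+\alpha)e^{\pi+s}&=(c+\mu_{\pi}(\alpha)+\delta_{\pi}s)e^{\pi+s}.
\end{align*}
The cone of $\mu_{\pi}\colon F^1\Omega\to F^1\bar T$ has differential $(\alpha,s)\mapsto(-\bd\alpha,\mu_{\pi}(\alpha)+\delta_{\pi}s)$. The first identity shows that $(\kappa,-c)$ is a cocycle in it, and the second shows that our space consists of the primitives of that cocycle. The cone is acyclic by Lemma \ref{modulelemma}(3).
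\end{proof}

Let $E$ be the graded algebra of operators on $P$ commuting with $\Omega$. Composition with $\pr_0$ identifies it with $\prod_qE_q$, where $E_q:=\HHom_A(P_q,A)$ lowers weight by $q$. The difference of two right connections lies in $F^1E:=\prod_{q\ge1}E_q$, as does the square of any right connection. The space $\Conn$ of flat right connections has as its $n$-simplices the square-zero operators $D+\phi$, for a right connection $D$ and $\phi\in F^1E\hten\Lambda_n$ of degree $1$.

\begin{lemma}\label{torsorlemma}
If $\Omega^1_{A/R}$ is perfect and $D$ is flat, then $\alpha\mapsto D+\alpha$ is a weak equivalence $\uZ^1(F^1\Omega)\to\Conn$.
\end{lemma}
\begin{proof}
The space $\Conn$ is the Maurer--Cartan space of the dg Lie algebra $(F^1E,[D,-])$. On graded pieces, the morphism $F^1\Omega\to F^1E$ is the biduality map $\Omega_q\to E_q$, which is a quasi-isomorphism by perfectness. Now apply the Goldman--Millson theorem \cite[Theorem 1.1]{DR}: a morphism of complete filtered dg Lie algebras $\mathfrak g=F^1\mathfrak g\to\mathfrak h=F^1\mathfrak h$ which is a quasi-isomorphism on every $F^i$ induces a weak equivalence of Maurer--Cartan spaces.
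\end{proof}

\begin{proposition}\label{connprop}
Let $\pi$ be a non-degenerate Poisson structure. Consider the space of pairs $(D,S)$, with $D$ a flat right connection and $S$ in the homotopy fibre over $\pi$ of the corresponding map $Q_2\to\cP$. This space is contractible if $A$ has a flat right connection, and empty otherwise.

The first case occurs whenever $\Omega^1_{A/R}$ is finitely generated as a graded module.
\end{proposition}
\begin{proof}
Let $D$ and $\pi$ both vary. As in the proof of Lemma \ref{firstlemma}, first-order quantisations $\pi+s$ are the solutions of $\delta_{\pi}s=-c$, where $c$ is a cocycle depending on $(D,\pi)$. By Lemma \ref{kanlemma}, they form a Kan fibration over $\Conn\times\cP$. We may thus use the strict fibre over $\pi$, which is a Kan fibration over $\Conn$. If a flat $D$ exists, pull this back along the weak equivalence of Lemma \ref{torsorlemma}. The result is the contractible space of Lemma \ref{firstlemma}, with $\kappa=0$.

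If $\Omega^1_{A/R}$ is finitely generated, then $E=\Omega$ and $P_1$ is projective as a graded module. Choose generators $u_i$ and linear functions $a_i$ with $u=\sum_ia_i(u)u_i$ for all $u\in P_1$. Setting $\nabla(u):=\sum_id(a_i(u))\cdot u_i$ on $P_1$, and $\nabla:=0$ in other weights, defines a right connection $D$. Its square lies in $F^1\Omega$, and is closed because $[D,D^2]=0$. Lemma \ref{firstlemma} then provides a flat connection $D+\alpha$.
\end{proof}

\begin{corollary}
If $\pi$ is non-degenerate and $A$ has a flat right connection, then the space of pairs $(D,S)$ with $S\in Q_{\infty}$ quantising $\pi$ is equivalent to $\uZ^0(\hbar^2\DR(A/R)\brh)$.
\end{corollary}
\begin{proof}
As in Lemma \ref{cocyclelemma}(2), this space is a Kan fibration over the contractible space of Proposition \ref{connprop}. Proposition \ref{mainprop} identifies the fibre.
\end{proof}

\section{Quantisations on derived stacks}\label{globalsn}

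\subsection{Functoriality}

We first record the properties of forms and polyvectors on which the argument depends.

\begin{definition}\label{datumdef}
A polyvector datum $(\Omega,P,D)$ consists of the following.
\begin{enumerate}
\item Graded-commutative algebras $\Omega=\prod_{q\ge0}\Omega_q$ and $P=\bigoplus_{p\ge0}P_p$ with multiplicative weights, and a square-zero derivation $\bd$ of $\Omega$, of degree $1$, which does not lower weight.
\item A dg $\Omega$-module structure on $P$ whose differential $D$ kills $1$, and in which $\Omega_q$ acts by differential operators of order $\le q$ lowering weight by $q$.
\item A differential $\delta$ and a Gerstenhaber bracket $[-,-]_{\SN}$, of weights $0$ and $-1$, making $P$ a dg Gerstenhaber algebra for which the conclusion of Lemma \ref{bracketlemma} holds.
\end{enumerate}
Morphisms are pairs of maps preserving all this structure. We call a Poisson structure $\pi$ non-degenerate here if $\mu_{\pi}$ is a filtered quasi-isomorphism.
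\end{definition}

\begin{lemma}\label{holimlemma}
Take a small diagram of polyvector data whose maps preserve non-degeneracy. Then the maps of Proposition \ref{mainprop} induce weak equivalences on homotopy limits.
\end{lemma}
\begin{proof}
Between Lemma \ref{bracketlemma} and Proposition \ref{mainprop}, the only argument to use more than Definition \ref{datumdef} was the last paragraph in the proof of Lemma \ref{modulelemma}. Its conclusion is now the definition of non-degeneracy, so Proposition \ref{mainprop} holds for each datum. The spaces $Q_k$ and $C_k$ are defined by formulae preserved by morphisms, and the two maps are projections. They are therefore natural weak equivalences.
\end{proof}

\subsection{Derived Deligne--Mumford and Artin stacks}

Let $\fX$ be a strongly quasi-compact derived Deligne--Mumford or Artin $n$-stack, locally of finite type over $R$. We adopt the global definitions of \cite[\S 2]{DQ}, which follow \cite[\S\S 2--3]{poisson}. Each space or complex attached to $\fX$ is a homotopy limit over a diagram of formally \'etale affine charts. These are CDGAs in the Deligne--Mumford case and stacky CDGAs in the Artin case. To make polyvectors functorial, the tangent complex of each chart $A$ is resolved by a dg Lie--Rinehart algebra $\sT$, which we take to be cofibrant as an $A$-module. A flat right connection on $\sO_{\fX}$ is a functorial choice of flat right connections on the charts.

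On a chart we have
\[
\Omega=\DR(A/R),\qquad P_p=\Sym^p_A(\sT[1]),\qquad E_p=\HHom_A(P_p,A).
\]
For stacky charts, these are formed as double complexes and then totalised in each weight as in \cite[\S 3]{poisson}. The Chevalley--Eilenberg algebra $E=\prod_pE_p$ is commutative and acts on $P$ by contraction, and $\Omega$ acts through the map $\Omega\to E$ dual to the anchor.

The right de Rham differential has the form $D=\delta+D_2+\phi$. Here $\phi\in F^2E$, while $D_2$ lowers weight by one and generates the Schouten--Nijenhuis bracket \cite[Theorem 1]{Hue}. The conditions of Definition \ref{datumdef} follow at once, so a flat right connection on $\sO_{\fX}$ gives a diagram of polyvector data.

If $\pi$ is non-degenerate in the usual sense, then it is so in the sense of Definition \ref{datumdef}, and $\Omega\to E$ is a filtered quasi-isomorphism. Indeed, the graded pieces $\Omega_p\to P_p$ and $\Omega_p\to E_p$ are symmetric powers of equivalences of perfect complexes, as before. For a stacky chart, non-degeneracy is imposed after applying $\mathrm{Tot}(-\otimes_AA^0)$. The complete filtration by the ideals $A^{\ge j}$ then reduces both assertions to the same statements over $A^0$, with coefficients in the modules $A^j$.

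\begin{proposition}\label{stackprop}
For a flat right connection on $\sO_{\fX}$ and $2\le k\le\infty$, the maps
\[
Q_k(\fX)^{\nd}\longleftarrow C_k(\fX)^{\nd}\longrightarrow Q_2(\fX)^{\nd}\times\prod_{2\le i<k}\uZ^0(\hbar^i\DR(\fX/R))
\]
are weak equivalences.

For a non-degenerate Poisson structure $\pi$ on $\fX$, the space of pairs consisting of a flat right connection and a first-order quantisation of $\pi$ is contractible if $\sO_{\fX}$ has a flat right connection, and empty otherwise. The obstruction to such a connection lies in $\HH^2(F^1\DR(\fX/R))$.
\end{proposition}
\begin{proof}
The first statement is Lemma \ref{holimlemma}, since $\uZ^0$ commutes with homotopy limits.

On each chart, $P_1$ is projective as a graded module, so the formula in the proof of Proposition \ref{connprop} gives a right connection $D$. Its square $\kappa$ is a cocycle in $F^1E$, and the flat right connections are exactly the operators $D+\alpha$ with $\alpha\in F^1E$ and $\kappa+[D,\alpha]=0$. The map $\mu_{\pi}\colon E\to\bar T$ is a filtered quasi-isomorphism, because $\Omega\to E$ and $\Omega\to\bar T$ are. Lemma \ref{firstlemma} therefore applies with $E$ in place of $\Omega$. With Lemma \ref{kanlemma}, it shows that the forgetful map from non-degenerate pairs to $\cP^{\nd}$ is a weak equivalence on every chart. The same then holds for the homotopy limits, which gives the statement about pairs.

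Finally, the flat right connections on the charts form a torsor for $\uZ^1(F^1E)\simeq\uZ^1(F^1\Omega)$. Its class in $\HH^2(F^1\DR(\fX/R))$ is the obstruction to a global connection.
\end{proof}

\begin{remark}
The proof of contractibility did not use a global connection, so the obstruction class vanishes whenever $\fX$ has a non-degenerate $(-2)$-shifted Poisson structure. For dg manifolds generated in chain degrees $[0,2]$, this vanishing is obtained in \cite[\S 3.1]{DQ} from a trivialisation of the square of $\det\Omega^1$.
\end{remark}

\begin{thebibliography}{CPTVV}

\bibitem[BG]{BG}
A.~K. Bousfield and V.~K.~A.~M. Gugenheim.
On PL de Rham theory and rational homotopy type.
\emph{Mem. Amer. Math. Soc.}, 8(179), 1976.

\bibitem[BL]{BL}
C.~Braun and A.~Lazarev.
Homotopy BV algebras in Poisson geometry.
\emph{Trans. Moscow Math. Soc.}, pages 217--227, 2013.

\bibitem[CPTVV]{CPTVV}
D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi.
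Shifted Poisson structures and deformation quantization.
\emph{J. Topol.}, 10(2):483--584, 2017.

\bibitem[DR]{DR}
V.~A. Dolgushev and C.~L. Rogers.
A version of the Goldman--Millson theorem for filtered $L_\infty$-algebras.
\emph{J. Algebra}, 430:260--302, 2015. arXiv:1407.6735.

\bibitem[DWL]{DWL}
M.~De Wilde and P.~B.~A. Lecomte.
Existence of star-products and of formal deformations of the Poisson Lie algebra of arbitrary symplectic manifolds.
\emph{Lett. Math. Phys.}, 7(6):487--496, 1983.

\bibitem[Hin]{Hin}
V.~Hinich.
Descent of Deligne groupoids.
\emph{Internat. Math. Res. Notices}, (5):223--239, 1997.

\bibitem[Hue]{Hue}
J.~Huebschmann.
Lie--Rinehart algebras, Gerstenhaber algebras and Batalin--Vilkovisky algebras.
\emph{Ann. Inst. Fourier}, 48(2):425--440, 1998. arXiv:dg-ga/9704005.

\bibitem[Kar]{Kar}
A.~Karabegov.
Formal oscillatory integrals and deformation quantization.
arXiv:1808.07404, 2018.

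\bibitem[Kos]{Kos}
J.-L. Koszul.
Crochet de Schouten--Nijenhuis et cohomologie.
\emph{Ast\'erisque}, hors s\'erie, pages 257--271, 1985.

\bibitem[KV]{KV}
H.~M. Khudaverdian and Th.~Th. Voronov.
Higher Poisson brackets and differential forms.
arXiv:0808.3406, 2008.

\bibitem[Pri1]{poisson}
J.~P. Pridham.
Shifted Poisson and symplectic structures on derived $N$-stacks.
\emph{J. Topol.}, 10(1):178--210, 2017. arXiv:1504.01940.

\bibitem[Pri2]{DQvanish}
J.~P. Pridham.
Deformation quantisation for $(-1)$-shifted symplectic structures and vanishing cycles.
\emph{Algebr. Geom.}, 6(6):747--779, 2019. arXiv:1508.07936.

\bibitem[Pri3]{DQ}
J.~P. Pridham.
Deformation quantisation for $(-2)$-shifted symplectic structures.
arXiv:1809.11028, 2018.

\bibitem[Pri4]{DQexact}
J.~P. Pridham.
Deformation quantisation of exact shifted symplectic structures, with an application to vanishing cycles.
arXiv:2511.07602, 2025.

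\bibitem[PTVV]{PTVV}
T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi.
Shifted symplectic structures.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 117:271--328, 2013.

\bibitem[Vit]{Vit}
L.~Vitagliano.
Representations of homotopy Lie--Rinehart algebras.
\emph{Math. Proc. Cambridge Philos. Soc.}, 158(1):155--191, 2015.

\end{thebibliography}

\end{document}
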